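# Following states through a sudden quench in the weakly mixed spherical $s+p$-spin glass model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the spherical $s+p$-spin model, the Franz–Parisi potential of states prepared near the dynamical temperature $T_d$ loses its secondary minimum on cooling. Sun *et al.* [arXiv:1204.3734] inferred that the dynamics then forgets its initial condition. We prove from the exact dynamical equations, with no aging Ansatz, that this inference fails for a quench to zero temperature. For all $3\le p<s$ and a weak enough $s$-spin term, there is an explicit interval of initial temperatures in which the potential is strictly monotone, while the overlap with the initial configuration stays bounded below at all times. We also solve the aging regime to leading order in the mixing, on a long but finite time scale and in a window that extends above $T_d$. The decay of the overlap stops on an explicit curve in the energy–overlap plane.

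## 1. Introduction

A glassy state equilibrated at temperature $T_e$ is usually followed to another temperature $T_a$ by tracking a local minimum of the Franz–Parisi potential [1, 2]. Sun, Crisanti, Krzakala, Leuzzi and Zdeborová [3] showed that in the spherical $3+4$ model this minimum disappears at low $T_a$ when $T_e$ is near $T_d$, at every level of replica symmetry breaking (RSB). The aging solution proposed in [2] for a sudden quench disappears too. They concluded that the dynamics decorrelates completely, and asked whether a static computation can tell where it ends.

Later numerical work pointed the other way. Folena, Franz and Ricci-Tersenghi [4] integrated the equations at $T_a=0$. They observed memory of the initial condition, and energies below the threshold, even for $T_e$ above $T_d$. They described these data by an approximate solution with empirical inputs. Much longer integrations support the memory effect [5, 6].

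On the analytical side, a constrained TAP approach was developed in [7]. The recent solutions of [8] assume ultrametricity and local equilibration, and leave thermalized initial conditions open. Rigorous results include the dynamical equations at $T_a>0$ [9], the threshold energy of the pure model [10], and a bound on the energy reached by stable algorithms [11]. To our knowledge, memory after a quench has not been derived in any regime where the Franz–Parisi minimum is absent.

We derive it here for weakly mixed models. The mechanism is that the dynamics obeys a stronger static bound than the Franz–Parisi potential. This bound keeps a barrier after the potential has lost its own. The bound is of the type introduced in [11, 12]; the main work is to show that a sudden quench goes deep enough to be trapped by it.

Section 2 defines the model. Section 3 rewrites the dynamics and derives the basic inequalities. Section 4 states and proves the results, except for one step that is given in the Appendix.

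## 2. Model and its thermodynamics

The Hamiltonian $\mathcal H$ is a centred Gaussian function on the sphere $\sum_i\sigma_i^2=N$, with covariance $N\xi(\sigma\cdot\sigma'/N)$. In suitable units,

$$\xi(q)=q^p+\varepsilon q^s,\qquad 3\le p<s,$$

where $\varepsilon=J_s^2/J_p^2$ in the notation of [3]. We write $\beta=1/T_e$, $b=\sqrt{\xi''(1)}$ and $E=-\mathcal H/N$, so that **larger $E$ means lower energy**. The dynamical temperature and the threshold [4, 13] are given by

$$\beta_d^{-2}=\max_{0<q<1}\frac{(1-q)\xi'(q)}{q},\qquad E_{\rm th}=\frac{\xi'(1)-\xi(1)}{b}+\frac{b\,\xi(1)}{\xi'(1)}.$$

### 2.1. The potential at zero temperature

For a positive function $\chi$ on $[0,1]$, let

$$\mathcal P_m[\chi]=\beta\xi(m)+\frac12\int_0^1\chi\,\xi''\,dq+\frac12\int_{m^2}^1\frac{dq}{\chi}.\tag{1}$$

Let $W(m)$ be the largest $E$ at overlap $m$ with the reference configuration. The Franz–Parisi potential at $T_a=0$ is then $-W$. For $T_e$ above the Kauzmann temperature, quiet planting [3] and the ground-state Parisi formula [14, 15] give

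$$W(m)=\min\{\mathcal P_m[\chi]:\ \chi\text{ non-increasing and concave}\}.\tag{2}$$

This includes all levels of RSB. The minimizer is constant on $[0,m^2]$. With $\Gamma(q)=\xi'(q)-\int_{m^2}^q\chi^{-2}$, it satisfies [14]

$$\Gamma(1)=0,\qquad \int_q^1\Gamma\ge0\ \text{ on }[m^2,1],\ \text{with equality on the support of }\chi''.\tag{3}$$

### 2.2. The weakly mixed model

The constants of the pure model $\xi_0(q)=q^p$ are

$$m_*^2=\frac{p-2}{p-1},\quad \chi_*=\frac1{\sqrt{p(p-1)}},\quad y=(p-2)\chi_*,\quad E_*=2(p-1)\chi_*,\quad \beta_*=\frac{y}{m_*^p}.$$

Put $z=m_*^{s-p}$. Up to $O(\varepsilon^2)$, we have $\beta_d=\beta_*(1-\varepsilon sz^2/2p)$ and $E_{\rm th}=E_*+\varepsilon(y+\chi_*s/p)$. We define a reduced inverse temperature $\tau$, energy $w$ and overlap $x$ by

$$\beta=\beta_d\Big(1+\frac{\varepsilon s}{2p}\,\tau\Big),\qquad E=E_{\rm th}+\frac{\varepsilon ys}{2p}\,w,\qquad m=m_*x.\tag{4}$$

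Thus $\tau>0$ means $T_e<T_d$. Throughout, $\tau$ is fixed and $\varepsilon\to0$. The letters $K$ and $\kappa$ denote positive constants independent of $\varepsilon$.

Three values of $\tau$ will matter:

$$\tau_-=(1-z)\Big(\frac{2p}s-1-z\Big),\qquad \tau_b=\inf_{0<x<1}\frac{\int_x^1u^{p-1}(u^{s-p}-z)^2du}{\int_x^1u^{p-1}du},\qquad \tau_+=(1-z)^2 .$$

They satisfy $\tau_-<0<\tau_b<\tau_+$. Indeed, the ratio defining $\tau_b$ extends to a positive continuous function on $[0,1]$, and it is less than $\tau_+$ at $x=m_*$. The inequality $\tau_-<0$ reads $s(1-z)<2(s-p)$, which is clear for $s\ge2p$. For $s<2p$ it follows from $1-z\le\frac{s-p}2\ln\frac{p-1}{p-2}$ and $(2p-1)\ln\frac{p-1}{p-2}<4$.

Finally, let

$$\alpha(x)=\tau-\tau_-+p\int_x^1u^{p-1}\big[(u^{s-p}-z)^2-\tau\big]du.\tag{5}$$

There is an $x\in(0,1)$ with $\alpha(x)<\alpha(1)$ exactly when $\tau>\tau_b$.

## 3. Equations for the evolution of states at $T_a=0$

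For $N\to\infty$, the correlation and response after the quench obey [2, 4]

$$\begin{aligned}
\partial_tC(t,t')&=-\mu_tC(t,t')+\int_0^t\xi''(C(t,u))R(t,u)C(u,t')\,du+\int_0^{t'}\xi'(C(t,u))R(t',u)\,du+\beta\xi'(m_t)m_{t'},\\
\partial_tR(t,t')&=-\mu_tR(t,t')+\int_{t'}^t\xi''(C(t,u))R(t,u)R(u,t')\,du,
\end{aligned}\tag{6}$$

with $C(t,t)=R(t,t)=1$ and $m_t=C(t,0)$. Writing $\int f(C)R$ for $\int_0^tf(C(t,u))R(t,u)\,du$, the multiplier and the energy are

$$\mu=\int\big[\xi'(C)+C\xi''(C)\big]R+\beta m\xi'(m),\qquad E=\int\xi'(C)R+\beta\xi(m).\tag{7}$$

All our dynamical statements concern the solution of this causal system, which is unique by Gronwall's lemma. We denote the distance from marginality by $\delta=2b-\mu$.

### 3.1. A gradient flow on trees

Tree expansions of iterative algorithms are well known; see [16]. We use the following version. Take a Hilbert space with an orthonormal basis indexed by the finite rooted ordered trees whose internal vertices have $p-1$ or $s-1$ children. Let $e$ be the one-vertex tree. Let $A_k$ be the isometry that joins $k-1$ trees to a new root. Define

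$$\Phi_0(\sigma)=\sqrt p\,A_p\sigma^{\otimes(p-1)},\qquad \Phi(\sigma)=\Phi_0(\sigma)+\sqrt{\varepsilon s}\,A_s\sigma^{\otimes(s-1)}.$$

If $P_n$ projects on trees of height at most $n$, then

$$\langle\Phi(\sigma),\Phi(\sigma')\rangle=\xi'(\langle\sigma,\sigma'\rangle),\qquad P_0\Phi=0,\qquad P_{n+1}\Phi(\sigma)=\Phi(P_n\sigma).\tag{8}$$

The same holds for $\Phi_0$ and $\xi_0$.

**Lemma 1.** *Let $\sigma_t$ be the gradient ascent on the unit sphere, started at $e$, of*

$$\mathcal E(\sigma)=\langle\sigma,\Phi(\sigma)\rangle+\beta\xi(\langle\sigma,e\rangle).$$

*Then $C(t,u)=\langle\sigma_t,\sigma_u\rangle$, $E(t)=\mathcal E(\sigma_t)$, and*

$$\sigma_t=m_te+\int_0^tR(t,u)\Phi(\sigma_u)\,du,\qquad m_t=R(t,0)+\beta\int_0^tR(t,u)\xi'(m_u)\,du.\tag{9}$$

*Proof.* The flow is $\dot\sigma=\Phi(\sigma)+D\Phi(\sigma)^*\sigma+\beta\xi'(m)e-\mu\sigma$. Define $C$, $m$ and $\mu$ from this flow, and $R$ from the second equation of (6). The series (15) below shows that $R$ exists and is positive. Set

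$$\tilde\sigma_t=R(t,0)e+\int_0^tR(t,u)\big[\Phi(\sigma_u)+\beta\xi'(m_u)e\big]du .$$

By (8), $D\Phi(\sigma_t)^*\tilde\sigma_t=\int\xi''(C(t,u))R(t,u)\sigma_u\,du$. The difference $d=\sigma-\tilde\sigma$ therefore solves

$$\dot d_t=\big(D\Phi(\sigma_t)^*-\mu_t\big)d_t+\int_0^t\xi''(C(t,u))R(t,u)\,d_u\,du,\qquad d_0=0.$$

Hence $d=0$, which is (9). Scalar products of the flow equation with $\sigma_{t'}$ now give (6) and (7). ∎

Since $\nabla\mathcal E$ is a polynomial with non-negative coefficients, $\sigma_t$ has non-negative coordinates. In particular $C(t,u)\ge m_tm_u>0$. Also $\dot E=|\dot\sigma|^2$, so $E$ is non-decreasing and

$$\Big(\int_u^t|\dot\sigma|\Big)^2\le(t-u)\,[E(t)-E(u)].\tag{10}$$

From (7),

$$\mu=pE+(s-p)\varepsilon M,\qquad M=s\int C^{s-1}R+\beta m^s .\tag{11}$$

Here $0\le M\le K$, because $C^{s-1}\le C^{p-1}$ and $\mathcal E$ is bounded on the sphere.

### 3.2. A static bound on the energy

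The dynamics obeys (2) with the concavity constraint removed. This is the form that the algorithmic bound of [11, 12] takes at fixed overlap. We prove it directly, because we also need the remainder.

For a unit vector $\sigma$, put $m=\langle\sigma,e\rangle$, $q_n=|P_n\sigma|^2$, $q_{-1}=0$ and $\Delta_n=P_n-P_{n-1}$.

**Lemma 2.** *Let $\chi$ be positive and non-increasing, and let $r_n=\Delta_{n+1}\sigma-\chi(q_n)\Delta_{n+1}\Phi(\sigma)$. Then*

$$\mathcal P_m[\chi]-\mathcal E(\sigma)\ge\sum_{n\ge0}\frac{|r_n|^2}{2\chi(q_n)}+\frac12\sum_{n\ge0}\int_{q_n}^{q_{n+1}}\Big(\frac1{\chi(q)}-\frac1{\chi(q_n)}\Big)dq\ \ge\ 0.\tag{12}$$

*The same holds with $\xi_0,\Phi_0$ in place of $\xi,\Phi$.*

*Proof.* By (8), $|\Delta_{n+1}\Phi|^2=\xi'(q_n)-\xi'(q_{n-1})$. Expanding $|r_n|^2$ gives

$$2\langle\Delta_{n+1}\sigma,\Delta_{n+1}\Phi\rangle=\frac{q_{n+1}-q_n-|r_n|^2}{\chi(q_n)}+\chi(q_n)\int_{q_{n-1}}^{q_n}\xi''.$$

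The last term is at most $\int_{q_{n-1}}^{q_n}\chi\xi''$. Sum over $n$, using $q_0=m^2$. ∎

We use the trial function $\chi_x(q)=\xi_0''(\max(q,x^2))^{-1/2}$. In the pure model at $\beta_*$, the expression (1) with both integrals stopped at $x^2$ equals $\int_0^{x^2}\sqrt{\xi_0''}$. Moreover $\frac12(\chi_x\xi_0''+1/\chi_x)\ge\sqrt{\xi_0''}$, with equality for $q\ge x^2$. The pure functional therefore equals $\int_0^1\sqrt{\xi_0''}=E_*$ for $x\le1$, and is at most $E_*$ for $x>1$.

In the mixed model, for $x\le1$, we obtain

$$\mathcal P_m[\chi_x]=E_*+(\beta-\beta_*)m^p+\varepsilon\beta m^s+\frac{\varepsilon s}2\Big[\chi_*+y\,\frac{1-x^{2s-p}}{2s-p}\Big].$$

For $x\ge1$ we use instead the Cauchy–Schwarz bound

$$E\le U(m):=\beta\xi(m)+\sqrt{(1-m^2)\xi'(1)}.\tag{13}$$

At $\varepsilon=0$, the function $U$ is strictly decreasing, with $U(m_*)=E_*$ and $U'(m_*)=0$. For small $\varepsilon$, the reduced value of $U(m_*)$ is $\tau-\tau_-+O(\varepsilon)$. In the variables (4), the two bounds become

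$$w\le\alpha(\min(x,1))+o(1),\tag{14}$$

uniformly in time.

### 3.3. Bounds on the response

Iterating the equation for $R$ gives the known expansion over non-crossing pairings $\pi$ [17]:

$$R(t,u)=e^{-\int_u^t\mu}\sum_{n\ge0}\ \int_{u<t_1<\dots<t_{2n}<t}\ \sum_\pi\prod_{\{i,j\}\in\pi}\xi''(C(t_i,t_j)).\tag{15}$$

Let $R_0(t-u)$ be its value for $C\equiv1$ and $\mu\equiv2b$. The generating function of the Catalan numbers gives $\int_0^\infty R_0=1/b$.

**Lemma 3.**

*(a) $R(t,u)\le e^{\int_u^t\delta}R_0(t-u)$. If $\delta\to0$ and $C\to1$ uniformly on a window of fixed length, then $R-R_0\to0$ on that window.*

*(b) There are $K_1,\kappa_1>0$ with the following property. For $0<\gamma\le\frac12$, on every interval of length $\ell=K_1\gamma^{-1}\ln(1/\gamma)$, either $E$ increases by at least $\kappa_1\gamma^{3/2}$, or the mean of $\delta$ is at most $\gamma$.*

*Proof.* Part (a) follows from (15) term by term.

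For (b), let the increase be $D<\kappa_1\gamma^{3/2}$, with $\kappa_1$ so small that $D\ell\le1$. By (10), $C\ge\frac12$ and $\xi''(C(u,v))\ge b^2e^{-KD|u-v|}$ on the interval.

Keep only the pairings with at most $L$ arcs open at any time. The total length of their arcs is at most $L\ell$. They correspond to closed walks from $0$ on the path $\{0,\dots,L\}$. The top eigenvalue of this path is $2\cos\frac\pi{L+2}$, with spectral weight at least $\kappa L^{-3}$ at $0$. So, for $t$ the right endpoint and $u$ within unit distance of the left one,

$$R(t,u)\ge\kappa L^{-3}\exp\big[\ell\,(\bar\delta-KDL-KL^{-2})\big],$$

where $\bar\delta$ is the mean of $\delta$. Since $\int\xi'(C)R\le K$, some such $u$ has $R(t,u)\le K$. Therefore

$$\bar\delta\le K\big(DL+L^{-2}+\ell^{-1}\ln(KL)\big).$$

Take $L=\lceil K_2\gamma^{-1/2}\rceil$. Choose $K_2$ large, then $K_1$ large, then $\kappa_1$ small. ∎

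## 4. Results and discussion

**Theorem 1 (memory without a Franz–Parisi minimum).** *Fix $\tau<\tau_+$ and $m_{\min}>0$. For all sufficiently small $\varepsilon>0$:*

*(i) $W$ is strictly decreasing on $[m_{\min},1)$.*

*(ii) If $\tau>\tau_b$, fix any $x_b\in(0,1)$ with $\alpha(x_b)<\alpha(1)$. Then*

$$C(t,0)>x_b\,m_*\quad\text{for all }t\ge0,$$

*and the final energy satisfies*

$$\tau-\tau_--o(1)\le w(\infty)\le\max_{[x_b,1]}\alpha+o(1).$$

For $(p,s)=(3,4)$ we have $\tau_+=\frac32-\sqrt2\approx0.086$. The choice $x=\frac12$ gives $\tau_b\le\frac{163}{140}-\frac{45\sqrt2}{56}<0.028$. Memory is thus permanent on more than two thirds of the interval $0<\tau<\tau_+$ of lost states.

**Theorem 2 (the aging regime).** *Fix $\tau<\tau_+$, and let $t_{\max}=\varepsilon^{-a}$ with $\frac32<a<2$. The first time $t_*$ at which $m_t=m_*$ is $O(\varepsilon^{-3/2}\ln(1/\varepsilon))$. Moreover:*

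*(i) For every continuous $f$, uniformly in $t\in[t_*,t_{\max}]$,*

$$\int f(C)\,C^{p-1}R=\chi_*f(1)+y\int_{x}^1f(c)\,c^{p-1}dc+o(1),\qquad x=\frac{m_t}{m_*}.\tag{16}$$

*(ii) For all $t\le t_{\max}$ outside a set of measure $o(t_{\max})$, we have $\mu=2b+o(\varepsilon)$ and*

$$w=(\tau_+-\tau_-)\,x^s+o(1),\qquad \tau-\tau_--o(1)\le w\le\alpha(x)+o(1).\tag{17}$$

Equation (16) says that the plot of integrated response against correlation has a jump $\chi_*$ at $C=1$, then slope $-y$ down to $C=C(t,0)/m_*$, and is flat below. This is the form that [4] took from numerical data.

Since $w$ cannot decrease, (17) shows that the overlap has stopped decaying. It stops at a positive value for every $\tau>\tau_-$, a range that includes temperatures above $T_d$. For $(p,s)=(3,4)$ at $T_e=T_d$, the two inequalities give $0.80<x<0.86$.

### 4.1. Relationship with the Franz–Parisi potential

We prove Theorem 1(i). Let $\chi$ be the minimizer in (2), and let $[0,\hat q]$ be the largest interval on which it is constant. Then $\Gamma(\hat q)=0$. For $\hat q=1$ this is part of (3). Otherwise $\hat q$ minimizes $\int_q^1\Gamma$, and it is an interior point because $\Gamma(m^2)>0$. Thus

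$$\chi(\hat q)^2=\frac{\hat q-m^2}{\xi'(\hat q)}.$$

Keeping $\chi$ fixed in (2) shows that the upper right derivative of the continuous function $W$ is at most $\beta\xi'(m)-m/\chi(\hat q)$. Suppose this is non-negative at some $m\ge m_{\min}$, along a sequence $\varepsilon\to0$. With $r=m^2/\hat q$, this means

$$\beta^2\ge\frac r{(1-r)\xi'(r)}\cdot\frac{\xi'(r)\,\xi'(\hat q)}{\xi'(m)^2}.$$

The first factor is at least $\beta_d^2$. The second equals

$$1+\varepsilon\frac sp\big(\hat q^{(s-p)/2}-r^{(s-p)/2}\big)^2+O(\varepsilon^2).$$

Hence $r\to m_*^2$ and $\tau\ge(\hat q^{(s-p)/2}-z)^2-o(1)$. Since $\tau<(1-z)^2$, the point $\hat q$ stays away from $1$. Also $\chi(\hat q)^2\xi''(\hat q)\to(p-1)(1-m_*^2)=1$.

Pass to a subsequence along which $m$, $\hat q$ and the concave functions $\chi$ converge. By (3), $\xi'(q)-\xi'(1)\le\Gamma(q)\le\xi'(1)$. In the limit we therefore have

$$\Gamma(\hat q)=0,\qquad \Gamma(1^-)\ge0,\qquad \int_{\hat q}^1\Gamma=0.$$

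Now $\Gamma'$ has the sign of $\chi-(\xi_0'')^{-1/2}$. This function is strictly concave and vanishes at $\hat q$. So $\Gamma'$ can change sign only once, from positive to negative. The first two conditions then force $\Gamma>0$ on $(\hat q,1)$, which contradicts the third. ∎

### 4.2. Evolution of states down to $m_*$

**Lemma 4.** *Let $\tau<\tau_+$. Then $\delta>0$ on $[0,t_*]$, and*

$$t_*=O\big(\varepsilon^{-3/2}\ln\tfrac1\varepsilon\big),\qquad \int_0^{t_*}\delta=O\big(\varepsilon^{-1/2}\ln\tfrac1\varepsilon\big).$$

*Proof.* Put $c_0=\xi'(1)/[\xi'(1)+\xi''(1)]$. On $[0,1]$ we have $\xi'\ge c_0(\xi'+q\xi'')$, so $\xi-c_0q\xi'$ is non-decreasing. For $t\le t_*$, equation (7) gives

$$E+c_0\delta\ \ge\ E_+:=2bc_0+\beta\big[\xi(m_*)-c_0m_*\xi'(m_*)\big].$$

Expanding,

$$E_+=E_*+\frac\varepsilon p\big[\chi_*s(p-1)-yz(s-p)\big]+O(\varepsilon^2).$$

The reduced value of $E_+$ is thus $\tau_+-\tau_-+O(\varepsilon)$. By (14), the gap $g=E_+-E$ is at least $\kappa\varepsilon$. Together with (11), this gives $g/c_0\le\delta\le Kg$. By Lemma 3(b), $g$ is halved within a time $Kg^{-3/2}\ln(2+1/g)$, as long as $t\le t_*$. Summing over the dyadic values of $g$ proves the lemma. ∎

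The next lemma is the key step. The quench saturates the static bound as it passes through $m_*$.

**Lemma 5.** *$w(t_*)=\tau-\tau_-+o(1)$.*

*Proof.* The upper bound is (14).

Call $t>0$ a *record time* if $m_u\ge m_t$ for all $u\le t$. At such a time, (6) with $t'=0$ and (7) give

$$0\ge\frac{\dot m}m\ge\beta G(m)-E+X,\tag{18}$$

where

$$G(m)=\xi(m)+\frac{(1-m^2)\xi'(m)}m,\qquad X=\int(1-C)\xi''(C)R\ge0 .$$

Let $t_1$ be the first time at which $m=m_*+\varepsilon^{2/3}$. At $\varepsilon=0$, both $\beta G$ and $U$ equal $E_*$ at $m_*$ and are stationary there. So (13) and (18) imply that, at every record time in $[t_1,t_*]$,

$$E=E_*+O(\varepsilon),\qquad X=O(\varepsilon),\qquad \dot m=O(\varepsilon).$$

The running minimum of $m$ falls by $\varepsilon^{2/3}$ over this interval. Its record times therefore have measure at least $\kappa\varepsilon^{-1/3}$, while $E(t_*)-E(t_1)=O(\varepsilon)$.

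Fix $S>0$. By averaging, there is a record time $t\in[t_1+S,t_*]$ with $E(t)-E(t-S)=O(\varepsilon^{4/3})$. For $u\in[t-S,t]$, we have $|\sigma_u-\sigma_t|=O(\varepsilon^{2/3})$ by (10), and $\delta=O(\varepsilon)$ by (11).

At a record time, (9) gives $\int_0^tR\le m/(\beta\xi'(m))=\chi_*+o(1)$. Subtracting the contribution of $[t-S,t]$, which Lemma 3(a) determines, leaves

$$\int_0^{t-S}R(t,u)\,du\le\int_S^\infty R_0+o(1).$$

Let $\psi$ be the component of $\sigma_t-m_te$ orthogonal to $\Phi(\sigma_t)$. By (9),

$$|\psi|\le\int_0^tR(t,u)\,|\Phi(\sigma_u)-\Phi(\sigma_t)|\,du.$$

The times $u>t-S$ contribute $O(\varepsilon^{2/3})$. For the others, $C\ge m_*^2$, so that

$$|\Phi(\sigma_u)-\Phi(\sigma_t)|^2=2[\xi'(1)-\xi'(C)]\le K(1-C)\xi''(C).$$

Cauchy–Schwarz and $X=O(\varepsilon)$ now give

$$|\psi|^2\le K\varepsilon\int_S^\infty R_0+o(\varepsilon),$$

with $K$ independent of $S$. Finally,

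$$E(t)=\beta\xi(m_t)+\sqrt{\xi'(1)\,(1-m_t^2-|\psi|^2)}\ \ge\ U(m_t)-K|\psi|^2,$$

and $U(m_t)=U(m_*)+o(\varepsilon)$. Since $E(t_*)\ge E(t)$ and $S$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 1(ii).* Before $t_*$ we have $x>1$. At every later time, $w\ge w(t_*)=\alpha(1)-o(1)$. If $x$ ever equalled $x_b$, then (14) would give $w\le\alpha(x_b)+o(1)$. This is impossible for small $\varepsilon$. The bounds on $w(\infty)$ follow from the same two inequalities. ∎

### 4.3. Evolution of states beyond $m_*$

Theorem 2(i) is proved in the Appendix. Here we deduce part (ii).

Taking $f(c)=c^{s-p}$ in (16) gives $M=s\chi_*+y-y(1-z)x^s+o(1)$. Also $2b=pE_*+\varepsilon\chi_*s(s-1)+O(\varepsilon^2)$. Inserting both in (11), we find on $[t_*,t_{\max}]$

$$\delta=\frac{\varepsilon ys}2\Big[(\tau_+-\tau_-)x^s-w+o(1)\Big].\tag{19}$$

It remains to show that $\int_0^{t_{\max}}|\delta|=o(\varepsilon t_{\max})$.

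*The positive part of $\delta$.* Fix $\lambda>0$. Divide $[t_*,t_{\max}]$ into the intervals of Lemma 3(b), with $\gamma=\lambda\varepsilon$. By (14) and Lemma 5, the total increase of $E$ is $O(\varepsilon)$. So only $O(\varepsilon^{-1/2})$ intervals have an increase of at least $\kappa_1\gamma^{3/2}$. Together with the last incomplete interval they have length $o(t_{\max})$, and $\delta=O(\varepsilon)$ on them.

On each other interval, $w$ varies by $o(1)$, and so does $x$, by (10). By (19), $\delta$ then varies by $o(\varepsilon)$, and Lemma 3(b) gives $\delta\le2\lambda\varepsilon$. Since $\lambda$ is arbitrary, this and Lemma 4 give

$$\int_0^{t_{\max}}\max(\delta,0)=o(\varepsilon t_{\max}).$$

*The negative part of $\delta$.* It suffices to show that $\int_0^{t_{\max}}\delta\ge0$. Suppose that $\int_0^t\delta$ attains its minimum over $[0,t_{\max}]$ at some $t>0$. Then $\delta(t)\le0$, so $t>t_*$. Also $\int_u^t\delta\le0$ for all $u\le t$, so Lemma 3(a) gives $\int_0^tR\le1/b$. By (16), this forces $x\ge1-o(1)$. But then (14) and (19) give $\delta(t)>0$, because $\tau<\tau_+$. This is a contradiction.

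Hence $\delta=o(\varepsilon)$ outside a set of measure $o(t_{\max})$. Equation (17) follows from (19), Lemma 5 and (14). ∎

## 5. Conclusion

The loss of the Franz–Parisi minimum does not imply the loss of the state. In weakly mixed models the minimum is absent throughout $0<\tau<\tau_+$, yet a quench from $\tau>\tau_b$ keeps its memory forever. The static computation that detects this is (2) without the concavity constraint, and it also brackets the final energy. In the wider window $\tau>\tau_-$, aging is arrested on the curve (17).

Three questions remain.

1. For $\tau_-<\tau\le\tau_b$, we control times up to $\varepsilon^{-a}$ with $a<2$. This is well beyond the relaxation scale $\varepsilon^{-3/2}$, but it does not exclude a slower loss of memory.
2. The theorems require small $\varepsilon$ and do not cover $J_3=J_4$, although Lemmas 1–3 and inequality (18) hold there too.
3. At $T_a>0$ the energy is no longer monotone, and Lemma 2 would have to be replaced by a bound on the free energy.

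## Appendix

We prove (16). The idea is that almost all of the response sits on past configurations close to the normalized projections $P_n\sigma_t/|P_n\sigma_t|$.

**Step 1: consequences of near-optimality.** Let $\sigma=\sigma_u$ with $u\ge t_*$. By Lemma 5 and $M\le K$,

$$\langle\sigma,\Phi_0(\sigma)\rangle+\beta_*m^p\ge E_*-K\varepsilon.$$

By (13), $x\le1+o(1)$. Apply Lemma 2 to the pure model with $\chi_x$. For any fixed $h>0$, with constants depending on $h$:

- (A1) $\sum|r_n|^2=O(\varepsilon)$, the sum being over the $n$ with $\max(q_n,x^2)\ge h$.
- (A2) The part of each interval $[q_n,q_{n+1}]$ above $\max(x^2,h)$ has length $O(\sqrt\varepsilon)$.
- (A3) $q_{n+1}-q_n=O(\sqrt\varepsilon)$ whenever $n\ge h\varepsilon^{-1/2}$ and $q_{n+1}\ge h$.

The first two are immediate from (12). If $x^2\le h/2$, then (A3) follows from (A2). Otherwise put $a_n=q_n-q_{n-1}$. Since $\chi_x^2\xi_0''\le1$, we have $\sqrt{a_{n+1}}\le\sqrt{a_n}+|r_n|$. Squaring and summing with (A1) gives $a_{n+1}\le a_i+O(\sqrt\varepsilon)$ for $1\le i\le n$. Some such $i$ has $a_i\le1/n$, which proves (A3).

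**Step 2: two configurations.** Let $\sigma,\sigma'$ be two such vectors, with primes marking the quantities of $\sigma'$. Put

$$k_n=\langle P_n\sigma,\sigma'\rangle,\qquad V_n=q_nq_n'-k_n^2.$$

Both are non-decreasing in $n$: the first by positivity of the coordinates, the second by Lagrange's identity. We claim that

$$V_j\,\big(\langle\sigma,\sigma'\rangle-k_j\big)=O(\sqrt\varepsilon)\qquad\text{if }j\ge h\varepsilon^{-1/2}\text{ and }q_j,q_j'\ge h.\tag{20}$$

Let $\rho_n=k_n/\sqrt{q_nq_n'}$. By (8) and (A1), for $n>j$,

$$\begin{aligned}k_{n+1}-k_n&=\chi_x(q_n)\chi_{x'}(q_n')\big[\xi_0'(k_n)-\xi_0'(k_{n-1})\big]+\eta_n\\&\le\rho_n^{p-2}(k_n-k_{n-1})+\eta_n,\end{aligned}$$

where $\sum|\eta_n|=O(\sqrt\varepsilon)$. Summing and using (A3),

$$\sum_{n>j}(1-\rho_n)(k_n-k_{n-1})\le k_{j+1}-k_j+O(\sqrt\varepsilon)=O(\sqrt\varepsilon).$$

Since $1-\rho_n\ge V_n/2\ge V_j/2$, this proves (20).

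**Step 3: early times.** Let $Z_n=\sup_{u\le t_*}|(1-P_n)\sigma_u|/m_u$. We have $\xi'(1)-\xi'(1-v)\le b^2v(1-\kappa v)$ for $v\in[0,1]$. Also $bm_u\le(1+K\varepsilon)\beta\xi'(m_u)$ when $m_u\ge m_*$. Applying $1-P_{n+1}$ to the first equation of (9), and then using the second, gives

$$Z_{n+1}\le(1+K\varepsilon)Z_n(1-\kappa Z_n^2).$$

So $Z_n\to0$ as $n\to\infty$ and $\varepsilon\to0$. By (9), we also have $\int_0^{t_*}R(t,u)\,du\le K$ for every $t\ge t_*$.

**Step 4: a family of identities.** It suffices to prove (16) along a subsequence of any sequence with $\varepsilon\to0$ and $t\in[t_*,t_{\max}]$. We may assume that $x$ converges. We may also assume that the image of $R(t,u)\,du$ under $u\mapsto C(t,u)$, weighted by $C^{p-1}$, converges weakly on $[0,1]$. Write the limit on $(0,1]$ as $c^{p-1}\nu(dc)$.

Suppose first that the limit of $x$ is less than $1$. Put $\sigma=\sigma_t$, and let $j(Q)$ be the first index with $q_j\ge Q$. Fix $Q_0\in(x^2,1)$ and then a small $h>0$. By (A2), $j_0:=j(Q_0)\ge h\varepsilon^{-1/2}$.

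For $Q\in(Q_0+4h,1)$ and $j=j(Q)$, take the scalar product of (9) with $\Phi_0(\sigma)-\Phi_0(P_j\sigma)$. By (A1) and (A2),

$$\int_0^tR(t,u)\big[\xi_0'(C(t,u))-\xi_0'(k_j)\big]du=\int_Q^1\sqrt{\xi_0''}+o(1),\tag{21}$$

where $k_j$ refers to the pair $\sigma$, $\sigma'=\sigma_u$. By Step 3, the times $u\le t_*$ contribute $o(1)$.

**Step 5: late times.** By (10), the path on $[t_*,t_{\max}]$ has length $O(\sqrt{\varepsilon t_{\max}})=o(\varepsilon^{-1/2})$. It is therefore covered by $o(\varepsilon^{-1/2})$ balls, centred on it, of any fixed small radius. We take this radius small compared with $h$.

Call $R(t,u)\,du$ the *weight*. The scalar product of (9) with $\Phi$ of the centre of a ball shows that each ball has weight at most $K$. So the total weight is $o(\varepsilon^{-1/2})$. We now divide the times $u\ge t_*$ into three classes.

(a) *$q'_{j_0}\ge1-h$.* At $j_1=j(Q_0+4h)$,

$$V_{j_1}\ge\Big(\sqrt{q'_{j_0}(q_{j_1}-q_{j_0})}-\sqrt{q_{j_0}(q'_{j_1}-q'_{j_0})}\Big)^2\ge\frac h2 .$$

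By (20), the bracket in (21) is $O(\sqrt\varepsilon)$. This class contributes $o(1)$.

For the other times, let $i>j_0$ be the first index with $q_i'\ge1-h$. By (A3), $q_i'=1-h+o(1)$.

(b) *$V_i\ge h$.* The vector $\phi=\Phi_0(\sigma_u)-\Phi_0(P_i\sigma_u)$ has non-negative coordinates, and $|\phi|^2\ge\kappa h$. By (A1) and (20), $\langle\sigma,\phi\rangle=O(\sqrt\varepsilon)$. By (9),

$$\langle\sigma,\phi\rangle=\int_0^tR(t,v)\,\langle\Phi_0(\sigma_v),\phi\rangle\,dv.$$

The scalar product in the integrand is non-negative. It is at least $|\phi|^2/2$ on any covering ball that contains $\sigma_u$. Such a ball therefore has weight $O(\sqrt\varepsilon)$, and the whole class has weight $o(1)$.

(c) *$V_i<h$.* Then $\sigma_u$ is within $O(\sqrt h)$ of $P_i\sigma/\sqrt{q_i}$, with a constant depending only on $Q_0$. Hence

$$C(t,u)=\sqrt{q_i}+O(\sqrt h),\qquad k_j=\min\big(C(t,u),\,Q/C(t,u)\big)+O(\sqrt h).$$

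This class has bounded weight, because $C(t,u)$ is bounded below on it.

**Step 6: identifying the limit.** Let $\varepsilon\to0$ and then $h\to0$, along subsequences. Class (c) gives a measure $\nu'\le\nu$ such that

$$\int_{c>\sqrt Q}\big[\xi_0'(c)-\xi_0'(Q/c)\big]\nu'(dc)=\int_Q^1\sqrt{\xi_0''},\qquad Q_0<Q<1 .$$

Differentiating in $Q$ gives

$$\int_{c>\sqrt Q}c^{1-p}\,\nu'(dc)=\chi_*Q^{1-p/2}.$$

So $\nu'$ has an atom $\chi_*$ at $1$ and density $y$ on $(\sqrt{Q_0},1)$. Letting $Q_0\downarrow x^2$, we conclude that $\nu$ dominates the measure with an atom $\chi_*$ at $1$ and density $y$ on $(x,1)$. If instead $x\to1$, this domination follows directly from (10), (11) and Lemma 3(a).

Finally, (7) and $E=E_*+O(\varepsilon)$ give

$$p\int C^{p-1}R=p\chi_*+y(1-x^p)+o(1).$$

The dominated measure already accounts for this total. The two measures are therefore equal, and no mass is lost at $C=0$. This proves (16). ∎
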